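\documentclass{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\sg}{\sigma}
\newcommand{\dl}{\delta}
\newcommand{\bt}{\beta}
\newcommand{\Md}{\max\deg}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\title{\large\bf THE SKEIN POLYNOMIAL AND THE GENUS OF CLOSED 3-BRAIDS:\\
A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of Stoimenow's theorem that the skein polynomial of a
3-braid link has $z$-degree $1-\chi$. In a suitable form of the Burau
representation, every band generator is linear in $z$ with a leading term of
rank one. The top coefficient of the trace is then a product over pairs of
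adjacent letters. No normal form is needed, and Bennequin's theorem on band
surfaces of 3-braids is obtained rather than assumed.

\section{Introduction and results}

The Alexander polynomial gives a lower bound for the genus of a link, but the
bound is not always exact, even for closed 3-braids. Stoimenow \cite{St1}
discovered that on closed 3-braids the skein (HOMFLY) polynomial $P$
\cite{HOMFLY,PT} always determines the genus. The purpose of this note is to
reduce his theorem to a calculation with $2\times2$ matrices.

We normalize $P$ by $P(\mbox{unknot})=1$ and
\[
v^{-1}P(L_+)-vP(L_-)=zP(L_0)\,.
\]
The Conway polynomial is $\nabla(z)=P(1,z)$, and $[X]_{z^k}$ is the coefficient
of $z^k$ in $X$. Seifert surfaces are oriented, have no closed components, and
may be disconnected. By $\chi(L)$ we denote the largest Euler characteristic of
a Seifert surface of $L$.

Following Xu \cite{Xu} (see also \cite{BKL}), add
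$\sg_3=\sg_1^{-1}\sg_2\sg_1$ to the Artin generators of $B_3$, and read indices
modulo $3$. The defining relations of $B_3$ then say that the three products
\begin{equation}\label{rel}
\sg_2\sg_1=\sg_3\sg_2=\sg_1\sg_3=:\dl
\end{equation}
are equal. The $\sg_i$ and $\sg_i^{-1}$ are called positive and negative
\emph{letters}, and a \emph{word} is a word in these six letters. We write
$e(\bt)$ for the exponent sum of a braid $\bt$ and $\hat\bt$ for its closure.
If $\bt$ is given by a word of length $n$, then $\hat\bt$ bounds the \emph{band
surface} of this word \cite{Be,Ru}, made of three disks and one half-twisted
band for each letter. Hence
\begin{equation}\label{band}
1-\chi(\hat\bt)\le n-2\,.
\end{equation}

For the opposite direction we quote two classical estimates, valid for all
links.

\begin{theorem}\label{thC}\mbox{}
\begin{enumerate}
\item[(a)] (Seifert's bound, see \cite[chapter 6]{Li}) If $\nabla(L)\ne0$, then
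$\Md\nabla(L)\le1-\chi(L)$.
\item[(b)] (Bennequin's inequality \cite{Be}) If $\bt$ is a braid on $m$
strands, then $\chi(\hat\bt)\le m-e(\bt)$.
\end{enumerate}
\end{theorem}

From these we will prove

\begin{theorem}[Stoimenow {\cite[theorem 2]{St1}}]\label{thM}
If $L$ is the closure of a 3-braid, then
\[
\Md_zP(L)=1-\chi(L)\,.
\]
\end{theorem}

The proof in \cite{St1} starts from Bennequin's theorem that every 3-braid link
has a band surface realizing $\chi(L)$. It obtains `$\le$' by a double skein
induction. For `$\ge$' it uses Xu's normal form, Morton's inequality \cite{Mo},
more skein inductions, a duality of Birman \cite{Bi} for $6\mid e$, a reduction
of the other residues of $e$ to this one, and a verification for short words.
(It is remarked there that the duality can be traded for another induction on
Xu's form.) Related skein arguments were used by Dasbach and Mangum \cite{DM},
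and by Ni \cite{Ni} for knot Floer homology. The Alexander polynomial of Xu's
form is studied in \cite{St2}.

Here all these steps are replaced by one formula, \eqref{top} below, which gives
the coefficient $[P]_{z^{n-2}}$ for an arbitrary word of length $n$ and
non-negative exponent sum. It yields both inequalities, and also the leading
coefficient of $P$.

Several ingredients are known. The moves in lemma \ref{lmW} are those of Xu's
algorithm. Lemma \ref{lmP} is a version of Jones' expression of $P$ on 3-braids
by the Burau trace and the exponent sum \cite{Jo} (see also \cite{Bi,Em}); we
include its proof. Extreme terms of the Burau trace have been computed on
Murasugi's and Schreier's normal forms \cite{Mu,FKP}. Closest in spirit is the
result of Calvez and Ito \cite{CI} that the extreme degrees of the Burau
\emph{matrix} of a 3-braid are its dual Garside supremum and infimum. What we
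add is the product formula of lemma \ref{lmT} for the \emph{trace}, and the
observation that it suffices for theorem \ref{thM}.

\section{The proof of theorem \ref{thM}}

Let $w=x_1\cdots x_n$ be a word, and put $x_{n+1}=x_1$. A \emph{bad pair} of $w$
is a pair $x_kx_{k+1}$, $1\le k\le n$, of one of the forms
\[
\sg_i\sg_i^{-1},\qquad \sg_i^{-1}\sg_i,\qquad
\sg_i\sg_{i-1}\ (=\dl),\qquad \sg_i^{-1}\sg_{i+1}^{-1}\ (=\dl^{-1})\,.
\]

\begin{lemma}\label{lmW}
If $w$ has letters of both signs and a bad pair, then it is conjugate in $B_3$
to a word of length $n-2$.
\end{lemma}

\begin{proof}
Permute $w$ cyclically so that it begins with the bad pair. If the pair has
product $1$, delete it. Otherwise $w=\dl^{\pm1}w'$, where $w'$ has length $n-2$
and contains a letter of sign $\mp$. By \eqref{rel} we have
$\dl\sg_{i+1}=\sg_i\dl$, so moving $\dl^{\pm1}$ past a letter changes only the
index of that letter. Move $\dl^{\pm1}$ to the right until it meets a letter of
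sign $\mp$. There it is absorbed, since $\dl\sg_i^{-1}=\sg_{i+1}$ and
$\dl^{-1}\sg_i=\sg_{i-1}^{-1}$.
\end{proof}

Next consider the matrices
\[
\rho(\sg_1)=\begin{pmatrix}z&1\\1&0\end{pmatrix},\qquad
\rho(\sg_2)=\begin{pmatrix}-1&z\\-1&z+1\end{pmatrix},\qquad
\rho(\sg_3)=\begin{pmatrix}1&-1\\-z&z-1\end{pmatrix}.
\]
They have trace $z$ and determinant $-1$, so that
\begin{equation}\label{inv}
\rho(\sg_i)^{-1}=\rho(\sg_i)-zI\,.
\end{equation}
Each of the three products in \eqref{rel} gives
$\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$. Thus $\rho$ is a
representation of $B_3$ over $\bZ[z]$. (It is a rescaled form of the reduced
Burau representation.) Put $T(\bt)=\tr\rho(\bt)$.

\begin{lemma}\label{lmT}
If $w$ has length $n\ge1$, then $\Md T(w)\le n$. The coefficient
$\tau(w):=[T(w)]_{z^n}$ is $0$ if $w$ has a bad pair, and $\pm1$ otherwise.
\end{lemma}

\begin{proof}
For each letter $x$, the entries of $\rho(x)$ have degree at most $1$. Let
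$E(x)$ be the coefficient of $z$ in $\rho(x)$. Then $\Md T(w)\le n$, and
$\tau(w)$ is the trace of $M=E(x_1)\cdots E(x_n)$. We have
\[
E(\sg_1)=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
E(\sg_2)=\begin{pmatrix}0&1\\0&1\end{pmatrix},\quad
E(\sg_3)=\begin{pmatrix}0&0\\-1&1\end{pmatrix},\quad
E(\sg_i^{-1})=E(\sg_i)-I\,.
\]
On the column vectors $u_1=(1,0)$, $u_2=(-1,-1)$, $u_3=(0,1)$, whose sum is $0$,
these matrices act as follows:
\[
\begin{array}{c|ccc}
 & u_{i-1} & u_i & u_{i+1}\\ \hline
E(\sg_i) & 0 & u_i & -u_i\\
E(\sg_i^{-1}) & -u_{i-1} & 0 & u_{i-1}
\end{array}
\]
Put $u(\sg_i)=u_i$ and $u(\sg_i^{-1})=u_{i-1}$. The table shows that $u(x)$
spans the image of $E(x)$, and that for any two letters
\[
E(x)\,u(y)=c(x,y)\,u(x)\qquad\mbox{with}\qquad c(x,y)\in\{0,\pm1\}\,.
\]
The value $0$ occurs exactly for $x=\sg_i$, $y\in\{\sg_{i-1},\sg_i^{-1}\}$, and
for $x=\sg_i^{-1}$, $y\in\{\sg_i,\sg_{i+1}^{-1}\}$. These are the bad pairs.

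The image of $M$ lies in the line spanned by $u(x_1)$, so $\tr M$ is the factor
by which $M$ multiplies $u(x_1)$. Therefore
\begin{equation}\label{prod}
\tau(w)=c(x_1,x_2)\,c(x_2,x_3)\cdots c(x_n,x_1)\,,
\end{equation}
and the lemma follows.
\end{proof}

We now express $P$ by $T$. Put $\mu=(v^{-1}-v)/z$ and
$Q(\bt)=v^{-e(\bt)}P(\hat\bt)$.

\begin{lemma}\label{lmP}
There are $G_k\in\bZ[v^{\pm1},z^{\pm1}]$, $k\in\bZ$, such that for all
$\bt\in B_3$
\begin{equation}\label{PT}
(z^2+3)\,Q(\bt)=G_{e(\bt)}-(1-\mu^2)\,T(\bt)\,.
\end{equation}
Moreover $\Md_zG_0=0$, and for $k\ge1$ the term of highest $z$-degree in $G_k$
is $v^{-2}z^k$.
\end{lemma}

\begin{proof}
Call $f\colon B_3\to\bZ[v^{\pm1},z^{\pm1}]$ a \emph{skein function} if it is
conjugacy invariant and
\[
f(\bt\sg_i)-f(\bt\sg_i^{-1})=zf(\bt)\qquad(\bt\in B_3,\ i=1,2)\,.
\]
Such a function is determined by its values on $1$, $\sg_1$ and $\dl$. Indeed,
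in a word in $\sg_1^{\pm1},\sg_2^{\pm1}$ the relation lets us eliminate all
negative letters, and then shorten any positive word containing a square. A
positive word without squares alternates. If it has length at least $3$, it
acquires a square by a cyclic permutation (length $3$) or by the braid relation
(length $\ge4$). Otherwise it is conjugate to $1$, $\sg_1$ or $\dl$.

Both $Q$ and $T$ are skein functions, by the skein relation and by \eqref{inv}.
Since $1$, $\sg_1$, $\dl$ close to the unlinks of $3$, $2$, $1$ components, the
values are
\[
\begin{array}{c|ccc|c}
f & f(1) & f(\sg_1) & f(\dl) & f(\dl)-zf(\sg_1)-f(1)\\ \hline
Q & \mu^2 & (v^{-2}-1)/z & v^{-2} & 1-\mu^2\\
T & 2 & z & -1 & -(z^2+3)
\end{array}
\]
So the skein function $F=(z^2+3)Q+(1-\mu^2)T$ satisfies
$F(\dl)=zF(\sg_1)+F(1)$. Define $G_k$ for all $k\in\bZ$ by
\[
G_0=F(1),\qquad G_1=F(\sg_1),\qquad G_{k+1}=zG_k+G_{k-1}\,.
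\]
Then $\bt\mapsto G_{e(\bt)}$ is a skein function that agrees with $F$ on $1$,
$\sg_1$ and $\dl$, and hence everywhere. This is \eqref{PT}. Finally,
\[
G_0=(z^2+1)\mu^2+2\qquad\mbox{and}\qquad
G_1=v^{-2}z+3(v^{-2}-1)z^{-1}-z\mu^2\,.
\]
As $\mu$ has $z$-degree $-1$, the last claim holds for $G_0$ and $G_1$, and the
recursion gives it for all $k\ge2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thM}]
Let $L=\hat\bt$. Passing to $\bt^{-1}$ mirrors $L$ and reverses its orientation.
This preserves $\chi$ and turns $P(v,z)$ into $P(v^{-1},-z)$, so we may assume
$e:=e(\bt)\ge0$. Let $w$ be a shortest word conjugate to $\bt$, and let $n$ be
its length. If $n=0$, then $P(L)=\mu^2$ and $\chi(L)=3$, as required. So let
$n\ge1$.

By lemmas \ref{lmT} and \ref{lmP}, the right side of \eqref{PT} has $z$-degree
at most $n$. Its coefficient of $z^n$ is $v^{-2}-\tau(w)$ if $e=n$, and
$-\tau(w)$ if $e<n$. Since $z^2+3$ is monic of degree $2$, we obtain
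$\Md_zP(L)\le n-2$ and
\begin{equation}\label{top}
[P(L)]_{z^{n-2}}=
\begin{cases}
v^{n-2}-\tau(w)\,v^n & \mbox{if } e=n,\\
-\tau(w)\,v^e & \mbox{if } 0\le e<n.
\end{cases}
\end{equation}

If $e=n$, this coefficient is not zero, and theorem \ref{thC}(b) gives
$n-2\le1-\chi(L)$.

If $0\le e<n$, then $w$ has letters of both signs. It has no bad pair by lemma
\ref{lmW}, so $\tau(w)=\pm1$. Thus the coefficient \eqref{top} is not zero, and
remains so at $v=1$. Hence $\Md\nabla(L)=n-2$, and theorem \ref{thC}(a) gives
$n-2\le1-\chi(L)$.

In both cases we conclude, using \eqref{band}, that $\Md_zP(L)=n-2=1-\chi(L)$.
\end{proof}

\section{Further applications}

The proof also recovers the theorem of Bennequin \cite{Be} on which \cite{St1}
relies, together with a form of Xu's description of minimal words \cite{Xu}.
(For other approaches to the minimality of these surfaces see \cite{Ni,St2}.)

\begin{corollary}
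The band surface of a word realizes the Euler characteristic $\chi$ of its
closure if and only if the word has letters of at most one sign or has no bad
pair. In particular, every 3-braid link has a band surface realizing $\chi$.
\end{corollary}

\begin{proof}
The condition is necessary by lemma \ref{lmW}. It is preserved under inversion
of the word, and it is the only property of a shortest word that was used to
prove $n-2=1-\chi(L)$. By lemma \ref{lmW}, a shortest word in any conjugacy
class satisfies it.
\end{proof}

We can also read off the leading coefficient.

\begin{corollary}\label{crL}
Let $w$ be a shortest word in its conjugacy class, of length $n\ge1$ and
exponent sum $e\ge0$, and let $L$ be its closure. Let $r$ be the number of pairs
$x_kx_{k+1}$, $1\le k\le n$, of the form $\sg_i\sg_{i+1}$. Then
\[
[P(L)]_{z^{1-\chi(L)}}=
\begin{cases}
\pm v^e & \mbox{if $w$ has letters of both signs,}\\
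v^{n-2} & \mbox{if $w$ is positive and has a bad pair,}\\
v^{n-2}\bigl(1-(-1)^rv^2\bigr) & \mbox{if $w$ is positive and has no bad pair.}
\end{cases}
\]
\end{corollary}

\begin{proof}
Combine \eqref{prod} and \eqref{top}, noting that $c(\sg_i,\sg_i)=1$ and
$c(\sg_i,\sg_{i+1})=-1$.
\end{proof}

For example, $\sg_1^3\sg_2$, $(\sg_1\sg_2^{-1})^2$ and $\sg_1^2\sg_2\sg_3$ close
to $3_1$, $4_1$ and $5_2$. Formulas \eqref{prod} and \eqref{top} give the known
coefficients $v^2$, $-1$ and $v^2+v^4$ of $z^2$.

\begin{remark}
Corollary \ref{crL} contains \cite[theorem 3]{St1}, whose proof is sketched
there. Except for the 3-component unlink, the leading coefficient is $1$ or
$1\pm v^2$ up to a factor $\pm v^k$. If $L$ has one or three components, then
$n$ is even, so mirroring introduces no sign, and $-v^k(1+v^2)$ does not occur.
\end{remark}

\section{Problems}

Setting $v=1$ in \eqref{top} shows that Seifert's bound suffices for theorem
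\ref{thM} unless $w$ is positive, has no bad pair, and $r$ is even. An example
is $(\sg_1\sg_2\sg_3)^2$. Only for these words is Bennequin's inequality needed.
Conversely, theorem \ref{thM} and \eqref{top} imply his inequality for them.

\begin{question}
Can $\chi=3-n$ be proved for these words by an equally short algebraic argument,
for instance with a twisted Alexander polynomial?
\end{question}

\end{document}
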